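\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{parskip,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bT}{\mathbf{T}}
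\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title{Spectral rigidity of free projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic spheres in the Bruhat--Tits building of $PGL_d$ over a local field are complexes of free modules over finite local rings. Lavi and Parzanchevski conjectured, and Lavi proved, that the spectra of the graphs they induce depend on the field only through its residue order. We show that in higher dimensions the opposite holds: the Laplacian spectra of the subcomplexes induced by sets of ranks determine the local field. In odd residue characteristic, the spheres of radius $r$ already determine the ring of integers modulo the $\lfloor r/2\rfloor$-th power of its maximal ideal. In particular, for odd $p$ and $r\geq4$ some of the complexes over $\ZZ/p^r$ and $\FF_p[t]/(t^r)$ are not isospectral, although their underlying graphs are. The proof recovers from the spectra the number of homomorphisms from every planar graph to a projective plane over a local ring.
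\end{abstract}

\section{Introduction}

The Bruhat--Tits buildings of $PGL_d(\mathbb{Q}_p)$ and $PGL_d(\FF_p((t)))$ have isomorphic vertex links, and their Hecke operators satisfy the same relations. The field becomes visible only farther from a vertex, for instance in the \emph{geodesic spheres} of radius $r$, which Kaufman and Parzanchevski \cite{KP} introduced in order to take powers of high-dimensional expanders. These spheres are the flag complexes of free modules over $\ZZ/p^r$ and $\FF_p[t]/(t^r)$.

Lavi and Parzanchevski \cite{LP} proved that the graphs spanned by the modules of ranks $1$ and $n$ in the two spheres are isospectral but not isomorphic, and conjectured the same for any two ranks. Building on work of Bader and Onn \cite{BO}, Lavi \cite{Lavi} recently proved this for every set of at least two ranks. Thus the adjacency spectra detect nothing about the field beyond its residue order.

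The spheres are simplicial complexes, however, and they carry a Laplacian in every dimension. In this paper we show that the isospectrality does not extend to these. The spectra in higher dimensions separate characteristic zero from characteristic $p$, and in fact they separate any two non-isomorphic local fields.

The two rings have also been compared through the degrees of the irreducible representations of $GL_d$. Onn \cite{Onn} conjectured that these agree, which was proved for $r=2$ by Singla \cite{Singla}, and for $p$ large in terms of $d$ and $r$ by Hadas \cite{Hadas}. The Laplacians involve different data, namely particular operators on spaces of flags. These are hard to handle directly, since the relative position of two flags over a local ring is a wild classification problem \cite{OPV}.

\medskip

To state the results, let $\cO$ be the ring of integers of a non-archimedean local field, with uniformizer $\pi$ and residue order $q$, and let $\cO_r=\cO/\pi^r\cO$.

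\begin{defn}
The \emph{free projective space} $\PP^{d-1}_{fr}(\cO_r)$ has the proper nonzero free submodules of $\cO_r^d$ as vertices, and their chains as cells. The \emph{color} of a vertex is its rank, and $\PP^{d-1}_S(\cO_r)$ is the subcomplex induced by the colors in $S\subseteq\{1,\ldots,d-1\}$. Two finite complexes are \emph{isospectral} if for every $j$ their Laplacians
\[
\Delta_j=\partial_j^*\partial_j+\partial_{j+1}\partial_{j+1}^*
\]
have the same eigenvalues, with multiplicities. Here $\partial_j$ is the boundary map on $j$-chains, $\partial_0=0$, and the oriented cells are orthonormal.
\end{defn}

\begin{thm}\label{thm:main}
Let $\cO$ and $\cO'$ have the same residue order $q$, let $r\geq4$, and put
\[
s=\begin{cases}\lfloor r/2\rfloor & q\text{ odd}\\ \lfloor (r+2)/6\rfloor & q\text{ even.}\end{cases}
\]
If $\PP^{d-1}_S(\cO_r)$ and $\PP^{d-1}_S(\cO'_r)$ are isospectral for all $d$ and $S$, then $\cO_s\cong\cO'_s$.
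\end{thm}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item Two non-archimedean local fields are isomorphic if and only if their complexes $\PP^{d-1}_S(\cO_r)$ are isospectral for all $d$, $S$ and $r$.
\item Let $p$ be an odd prime and $r\geq4$, or $p=2$ and $r\geq10$. For some $d$ and $S$, the complexes $\PP^{d-1}_S(\ZZ/p^r)$ and $\PP^{d-1}_S(\FF_p[t]/(t^r))$ are not isospectral.
\end{enumerate}
\end{cor}

The same conclusions hold for the entire spheres $\PP^{d-1}_{fr}(\cO_r)$ when the colors are given generic weights (Corollary \ref{cor:weights}). The proof does not produce explicit $d$ and $S$.

There are three steps, none of which computes the spectrum. In Section \ref{sec:galleries} we pass from Laplacians to closed galleries. The trace of a power of a Laplacian is a signed sum over many kinds of closed walks, and we isolate one kind by counting modulo auxiliary primes in modules of much larger rank.

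\begin{thm*}[\ref{thm:galleries}]
If $\PP^{d-1}_S(\cO_r)$ and $\PP^{d-1}_S(\cO'_r)$ are isospectral for all $d$ and $S$, then for every $d\geq3$ the complexes $\PP^{d-1}_{fr}(\cO_r)$ and $\PP^{d-1}_{fr}(\cO'_r)$ have the same number of closed galleries of each type.
\end{thm*}

Over a field these numbers are polynomials in $q$, computed by the Iwahori--Hecke algebra. Section \ref{sec:planar} shows that for $r\geq2$ they contain much more. A flag in $\cO_r^{3k}$ can store a row of $k$ points and lines of a plane, and a Fourier transform lets us compare adjacent entries of the row. Write $\cY(\cO_m)=\PP^2_{fr}(\cO_m)$ for the incidence graph of the plane over $\cO_m$.

\begin{thm*}[\ref{thm:planar}]
Let $r\geq2$. If the numbers of closed galleries over $\cO_r$ and $\cO'_r$ agree for all $d\geq3$ and all types, then every planar graph has as many homomorphisms to $\cY(\cO_{r-1})$ as to $\cY(\cO'_{r-1})$.
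\end{thm*}

Planar counts do not determine a graph in general. By a theorem of Man\v{c}inska and Roberson \cite{MR}, they determine it only up to \emph{quantum} isomorphism. In Section \ref{sec:planes} we use projectivities to show that a quantum isomorphism of planes yields an ordinary one over a shorter ring (Theorem \ref{thm:planes}). Section \ref{sec:final} combines the three steps.

\section{Preliminaries}

Throughout, $\cO$ and $\cO'$ have the same residue order $q$, a power of the prime $p$, and a prime symbol marks objects attached to $\cO'$. Two free submodules are \emph{congruent} modulo $\pi^j$ if they have the same image modulo $\pi^j$. The vertices of colors $1$ and $2$ in $\cY(\cO_r)$ are called \emph{points} and \emph{lines}. For vertices $x,y$ of the same color, $\nu(x,y)$ is the largest $j\leq r$ such that they are congruent modulo $\pi^j$.

\begin{fact}\label{fact}
\begin{enumerate}
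\item Free submodules of $\cO_r^d$ are direct summands. The group $GL_d(\cO_r)$ is transitive on the flags with given ranks, and the number of these flags depends on the ring only through $q$ and $r$.
\item The graph $\cY(\cO_r)$ is $(q+1)q^{r-1}$-regular. Distinct vertices $x,y$ of the same color have $q^{\nu(x,y)}$ common neighbors, all congruent to each other modulo $\pi^{r-\nu(x,y)}$.
\end{enumerate}
\end{fact}

For (1) see \cite[\S2]{LP}. For (2), we may assume by duality and a change of basis that $x=\langle(1,0,0)\rangle$ and $y=\langle(1,\pi^\nu,0)\rangle$. The lines through both are the kernels of the forms $(0,\beta,1)$ with $\pi^\nu\beta=0$.

Let $\mathcal{F}$ be the set of complete flags $F=(0=F_0<F_1<\ldots<F_d=\cO_r^d)$ of free submodules. For $1\leq c\leq d-1$, let $J_c$ be the matrix with $J_c(F,\tilde F)=1$ if $F_i=\tilde F_i$ for all $i\neq c$, and $0$ otherwise. The number of \emph{closed galleries of type} $(c_1,\ldots,c_N)$ is $\tr(J_{c_1}\cdots J_{c_N})$. The averaging operator $e_c=J_c/((q+1)q^{r-1})$ is the orthogonal projection of $\ell^2(\mathcal{F})$ onto the functions which do not depend on $F_c$.

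We call an operator on $\ell^2(\mathcal{F})$, defined over both rings, \emph{universal} if it is given for both by the same non-commutative polynomial in the $e_c$. Universal operators commute with $GL_d(\cO_r)$, and if the numbers of closed galleries agree then so do the traces of all universal operators. By interpolation, the projection onto the $\lambda$-eigenspace of a self-adjoint universal operator is universal, for any fixed $\lambda$.

\begin{lem}\label{lem:Q}
Let $0\leq a\leq d-3$, $\{c,\tilde c\}=\{a+1,a+2\}$ and $0\leq j\leq r$. Let $Q^j_{a,c}$ be the operator which applies $e_{\tilde c}$, and then averages over the choices of $F_c$ between $F_a$ and $F_{a+3}$ that are congruent to the given one modulo $\pi^j$. Then $Q^j_{a,c}$ is a universal orthogonal projection.
\end{lem}

\begin{proof}
The $Q^j_{a,c}$ are orthogonal projections which increase with $j$. Up to a constant, $e_{\tilde c}e_ce_{\tilde c}$ acts on the image of $e_{\tilde c}$ by the matrix counting common neighbors in the plane of $F_{a+3}/F_a$. By Fact \ref{fact}(2) this count is a strictly increasing function of $\nu$. Hence $e_{\tilde c}e_ce_{\tilde c}=\sum_j\gamma_jQ^j_{a,c}$, with $\gamma_j>0$ depending only on $q$ and $r$ (compare \cite[\S5]{LP}). So $Q^j_{a,c}$ is its spectral projection for the eigenvalues which are at least $\gamma_j+\ldots+\gamma_r$.
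\end{proof}

\section{Spectrum and galleries}\label{sec:galleries}

The aim of this section is the following theorem, whose proof is given after one lemma.

\begin{thm}\label{thm:galleries}
If $\PP^{d-1}_S(\cO_r)$ and $\PP^{d-1}_S(\cO'_r)$ are isospectral for all $d$ and $S$, then for every $d\geq3$ the complexes $\PP^{d-1}_{fr}(\cO_r)$ and $\PP^{d-1}_{fr}(\cO'_r)$ have the same number of closed galleries of each type.
\end{thm}

Fix $k\geq2$ and $M,N\geq1$, and call the elements of $[M]=\{1,\ldots,M\}$ \emph{labels}. A \emph{pattern} is a sequence of sets of labels
\[
\bT=(T_0\supset U_1\subset T_1\supset\ldots\supset U_N\subset T_N=T_0),\qquad|T_i|=k,\quad|U_i|=k-1.
\]
We arrange its $2N$ terms in a cycle. A \emph{run} of a label is a maximal cyclic interval of terms containing that label, possibly the whole cycle. Two runs are \emph{adjacent} if they share a term, and this defines a graph $\Gamma_\bT$ on the set of runs.

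Let $L$ be a ranked poset and $\kappa\colon[M]\to\ZZ$ a weakly increasing function. Let $Z(\bT;L,\kappa)$ be the number of ways to assign an element of rank $\kappa(x)$ to each run of each label $x$, so that adjacent runs receive comparable elements. We use this for the poset $L_d$ of all free submodules of $\cO_r^d$, and for the poset $B_m$ of subsets of $[m]$. A function of the form $\bT\mapsto Z(\bT;B_m,\kappa)$, with $0\leq\kappa\leq m$, is called a \emph{Boolean count}.

Orient every cell by increasing color. Put $[T:U]=(-1)^i$ if $U$ omits the $i$-th smallest element of $T$, and $\sigma(\bT)=\prod_i[T_{i-1}:U_i][T_i:U_i]$. If $\kappa$ is strictly increasing with image $S\subseteq\{1,\ldots,d-1\}$, then on $\PP^{d-1}_S(\cO_r)$ we have
\begin{equation}\label{eq:trace}
\tr\left((\partial_{k-1}^*\partial_{k-1})^N\right)=\sum_\bT\sigma(\bT)Z(\bT;L_d,\kappa).
\end{equation}
The nonzero spectrum of $\Delta_j$ is the union of those of $\partial_j^*\partial_j$ and $\partial_{j+1}^*\partial_{j+1}$. By induction on $j$, isospectral complexes therefore have the same traces (\ref{eq:trace}).

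The next lemma inserts weights into this sum. It rests on counting the fixed points of an $\ell$-group, a familiar device in modular homomorphism counting (see e.g.\ \cite{FJ}).

\begin{lem}\label{lem:weights}
Assume the hypothesis of Theorem \ref{thm:galleries}. Let $\kappa\colon[M]\to\{0,\ldots,d\}$ be weakly increasing, and let $\Theta$ be a product of Boolean counts. Then
\[
\sum_\bT\sigma(\bT)\Theta(\bT)Z(\bT;L_d,\kappa)=\sum_\bT\sigma(\bT)\Theta(\bT)Z(\bT;L'_d,\kappa).
\]
\end{lem}

\begin{proof}
Write $\Theta(\bT)=\prod_{j=1}^hZ(\bT;B_{m_j},\kappa_j)$. Boolean counts with $m=1$ are identically $1$, so we may assume that all $M+1$ weakly increasing maps $[M]\to\{0,1\}$ occur among the $\kappa_j$, with $m_j=1$.

Let $\ell\neq p$ be a prime. A root of unity $\zeta$ of $\ell$-power order acts irreducibly on $\FF_q(\zeta)\cong\FF_q^f$, and arbitrarily large $f$ arise in this way. The kernel of $GL_f(\cO_r)\to GL_f(\FF_q)$ is a $p$-group, so $\zeta$ lifts to an element of $\ell$-power order in $GL_f(\cO_r)$. Choose such degrees $f_1,\ldots,f_h\geq2$ with
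\begin{equation}\label{eq:super}
f_j>d+\sum_{i<j}m_if_i,
\end{equation}
and put $D=d+\sum_jm_jf_j$ and $\tilde\kappa=\kappa+\sum_jf_j\kappa_j$. Because of the factors added at the start, $\tilde\kappa$ is strictly increasing with values in $\{1,\ldots,D-1\}$.

Decompose $\cO_r^D$ as the sum of $\cO_r^d$ and, for each $j$, of $m_j$ \emph{blocks} of rank $f_j$. For each block take an automorphism $g$ which acts on it by a lift as above, and trivially on the other summands. These automorphisms generate an abelian $\ell$-group $H$.

Let $W$ be an $H$-invariant free submodule. Each $g-1$ is invertible on its block and vanishes on the other summands, so one of its powers is the projection onto that block. Hence $W$ is the direct sum of its intersections with the summands, and these are free. By irreducibility modulo $\pi$, the intersection with a block is zero or the whole block. The invariant free submodules thus form the poset $L_d\times\prod_jB_{m_j}$. By (\ref{eq:super}), such a submodule has rank $\tilde\kappa(x)$ exactly when its components have ranks $\kappa(x),\kappa_1(x),\ldots,\kappa_h(x)$. Counting the assignments fixed by $H$, we obtain
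\[
Z(\bT;L_D,\tilde\kappa)\equiv\Theta(\bT)Z(\bT;L_d,\kappa)\pmod\ell.
\]
The same holds over $\cO'_r$, with the same $D$ and $\tilde\kappa$. By (\ref{eq:trace}), the two integers in the lemma are congruent modulo $\ell$. This holds for all $\ell\neq p$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galleries}]
Fix $d\geq3$ and a type $(c_1,\ldots,c_N)$, and let $k=d-1$. Give each color $c$ as many labels as it has occurrences in the type, or one label if it does not occur. Number the labels so that those of color $c$ form an interval $\Lambda_c$, with $\Lambda_1<\ldots<\Lambda_k$, and let $\kappa=c$ on $\Lambda_c$. Define a pattern $\bT^0$ by starting with one label of each color, and replacing at step $i$ the current label of color $c_i$ by its cyclic successor in $\Lambda_{c_i}$. Every label has exactly one run, and $Z(\bT^0;L_d,\kappa)$ is the number of closed galleries of the given type.

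Let $\mathcal{C}$ be the set of patterns on which all Boolean counts take the same values as on $\bT^0$. There are finitely many patterns, so the indicator of $\mathcal{C}$ is a polynomial in Boolean counts. Lemma \ref{lem:weights} gives
\[
\sum_{\bT\in\mathcal{C}}\sigma(\bT)Z(\bT;L_d,\kappa)=\sum_{\bT\in\mathcal{C}}\sigma(\bT)Z(\bT;L'_d,\kappa).
\]
It suffices to show that on each side every term equals the term of $\bT^0$.

Let $I$ and $J$ be intervals of labels, with $J$ immediately after $I$ and possibly empty. Form a bipartite graph whose vertices are the connected components of $\Gamma_\bT$ restricted to the labels in $I$, and those of $\Gamma_\bT$ restricted to the labels in $J$. Join two components if they contain adjacent runs. For $m\geq3$, consider the Boolean count in $B_m$ with rank $0$ before $I$, rank $1$ on $I$, rank $m-1$ on $J$, and rank $m$ afterwards. As $\{i\}\subseteq[m]\setminus\{j\}$ means $i\neq j$, it counts the proper $m$-colorings of this bipartite graph. The chromatic polynomial determines the numbers of vertices and edges, so these numbers are constant on $\mathcal{C}$.

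Now let $\bT\in\mathcal{C}$. Taking $J$ empty and $I$ a single label shows that every label has one run. Taking $J$ empty and $I=\Lambda_c$ shows that no two runs of color $c$ are adjacent. Since $|T_i|=k$, every $T_i$ has exactly one label of each color, and therefore $\sigma(\bT)=1$. Next, take for $I$ a final segment of $\Lambda_c$ and for $J$ an initial segment of $\Lambda_{c+1}$. We get the number of edges of $\Gamma_\bT$ between $I$ and $J$, so by inclusion--exclusion $\Gamma_\bT$ and $\Gamma_{\bT^0}$ have the same edges between $\Lambda_c$ and $\Lambda_{c+1}$. Every $T_i$ contains all colors, so the inclusions along these edges imply all the others. Hence $Z(\bT;L_d,\kappa)=Z(\bT^0;L_d,\kappa)$, and likewise for $L'_d$.
\end{proof}

\section{Galleries and planar graphs}\label{sec:planar}

\begin{thm}\label{thm:planar}
Let $r\geq2$. If the numbers of closed galleries over $\cO_r$ and $\cO'_r$ agree for all $d\geq3$ and all types, then every planar graph has as many homomorphisms to $\cY(\cO_{r-1})$ as to $\cY(\cO'_{r-1})$.
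\end{thm}

We shall realize each homomorphism count as an eigenvalue of a universal operator, and then express this eigenvalue through traces. Fix $k\geq2$, and let $d=3k$ and $G=GL_d(\cO_r)$. Let $\cY_1$ and $\cY_2$ be the sets of points and lines of $\cY(\cO_{r-1})$.

The \emph{coarse part} of a flag is $(F_3,F_6,\ldots,F_{3k})$, and $\cH\subseteq\ell^2(\mathcal{F})$ is the space of functions of the coarse part. For $\varepsilon\in\{1,2\}^k$, let $\cH_\varepsilon$ be the space of functions which depend only on the coarse part and on the modules $F_{3i-3+\varepsilon_i}$, $1\leq i\leq k$. By Lemma \ref{lem:Q} the following operators are universal:
\[
M_i=e_{3i-3+\varepsilon_i},\qquad C_i=Q^0_{3i-3,\,3i-2},\qquad D_i=Q^1_{3i-3+\varepsilon_i,\,3i}\quad(i<k,\ \varepsilon_i=\varepsilon_{i+1}).
\]
The operator $M_i$ maps $\cH_\varepsilon$ to the space in which $\varepsilon_i$ is switched. The operator $C_i$ averages over both modules between $F_{3i-3}$ and $F_{3i}$, so after applying it we may choose $\varepsilon_i$ freely. The operator $D_i$ preserves $\cH_\varepsilon$. None of them changes the coarse part modulo $\pi$.

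Write $\cO_r^d=V_1\oplus\ldots\oplus V_k$ with $V_i=\cO_r^3$. Let $F^0$ be the coarse flag $F^0_{3i}=V_1\oplus\ldots\oplus V_i$, and let $P$ be its stabilizer in $G$. By block elimination, the group
\[
U=1+\pi\bigoplus_{i<j}\Hom(V_i,V_j)
\]
acts simply transitively on the coarse flags congruent to $F^0$ modulo $\pi$. Given free submodules $a_i\leq V_i$ of ranks $\varepsilon_i$, let $F(\ba)$ be the refinement of $F^0$ by the modules $F^0_{3i-3}\oplus a_i$.

Fix an additive character $\psi$ of $\cO_{r-1}$ which is nontrivial on $\pi^{r-2}\cO_{r-1}$. A tuple $\xi=(\xi_1,\ldots,\xi_{k-1})$ of $3\times3$ matrices over $\cO_{r-1}$ defines a character of $U$ by
\[
\chi_\xi(1+\pi X)=\psi\Big(\sum_i\tr(\xi_iX_i)\Big),
\]
where $X_i$ is the component of $X$ in $\Hom(V_i,V_{i+1})$. Characters of this shape are familiar from degenerate Whittaker models. For a function $f$ on $\prod_i\cY_{\varepsilon_i}$, define $\Phi_\xi f\in\cH_\varepsilon$ by
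\[
(\Phi_\xi f)(uF(\ba))=\chi_\xi(u)f(\ba\bmod\pi^{r-1})\qquad(u\in U),
\]
and by zero on the remaining flags.

\begin{lem}\label{lem:model}
We have $M_i\Phi_\xi=\Phi_\xi\bar M_i$, $C_i\Phi_\xi=\Phi_\xi\bar C_i$ and $D_i\Phi_\xi=\Phi_\xi\bar D_i$. Here $\bar M_i$ averages over the neighbors of the $i$-th variable, $\bar C_i$ averages over all values of this variable, and $\bar D_i$ multiplies by the indicator of $\xi_ia_{i+1}\subseteq a_i$.
\end{lem}

\begin{proof}
The operators $M_i$ and $C_i$ change $a_i$ and leave $u$ unchanged. Reduction modulo $\pi^{r-1}$ has fibers of constant size, both on the vertices of one color and on the neighbors of a vertex. This gives the first two identities.

The operator $D_i$ moves $F^0_{3i}$ between $F^0_{3i-3}\oplus a_i$ and $F^0_{3i}\oplus a_{i+1}$, and the quotient of these two modules is $V_i/a_i\oplus a_{i+1}$. The allowed replacements correspond to the graphs of the maps $\pi Y$, with $Y\in\Hom(V_i/a_i,a_{i+1})$. Viewing $Y$ as a map $V_i\to V_{i+1}$, we have $1+\pi Y\in U$, and this element fixes the other members of $F(\ba)$. Thus at $uF(\ba)$ the operator $D_i$ averages over the flags $u(1+\pi Y)F(\ba)$, which multiplies $\Phi_\xi f$ by the mean of $\psi(\tr(\xi_iY))$. This mean is $1$ if the map $a_{i+1}\to V_i/a_i$ induced by $\xi_i$ vanishes over $\cO_{r-1}$, and it is $0$ otherwise.
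\end{proof}

We write $\Phi$ for $\Phi_\xi$ when all the $\xi_i$ are the identity. In this case $\bar D_i$ tests whether $a_i=a_{i+1}$. The irreducibility below comes from a standard commutator argument; compare Hill's study of nilpotent representations \cite{Hill}.

\begin{prop}\label{prop:vacuum}
The vector $\Phi1$ lies in an irreducible $G$-submodule $\cV\subseteq\cH$ whose orthogonal projection is universal.
\end{prop}

\begin{proof}
Let $C=C_1\cdots C_k$, the projection onto $\cH$, and let $T_i=CD_iC$ with $\varepsilon=(1,\ldots,1)$. On $\cH$ the operator $T_i$ acts only on the variable $F_{3i}$, and preserves its class modulo $\pi$.

Suppose first that $k=2$. Then $U$ is abelian, and the $\Phi_\xi1$ form a basis for the functions on the class of $F^0$. By Lemma \ref{lem:model}, $\Phi_\xi1$ is an eigenvector of $T_1$, whose eigenvalue is the probability that $\xi_1b\subseteq a$ for independent uniform $a,b\in\cY_1$. A primitive vector lies in one point, and any other vector lies in several. So the eigenvalue is at least $\lambda=1/|\cY_1|$, with equality exactly when $\xi_1$ is invertible.

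For general $k$ this applies in each quotient $F_{3i+3}/F_{3i-3}$, so $T_i\geq\lambda$ on $\cH$. Let $\cV$ be the $(k-1)\lambda$-eigenspace of $\sum_iT_i$, which is the intersection of the $\lambda$-eigenspaces of the $T_i$. Its projection is universal, and it contains $\Phi1$ by Lemma \ref{lem:model}.

We next give a basis of $\cV$. The abelian normal subgroup $K=1+\pi^{r-1}M_d(\cO_r)$ has the characters
\[
\theta_\eta(1+\pi^{r-1}X)=\psi(\pi^{r-2}\tr(\eta X)),\qquad\eta\in M_d(\FF_q).
\]
The character $\theta_\eta$ is trivial on the stabilizer of a coarse flag $F$ exactly when $\eta F_{3i}\subseteq F_{3i-3}$ modulo $\pi$ for all $i$. For such a pair, let $f_{\eta,F}$ be the function supported on $KF$ with $f_{\eta,F}(gF)=\theta_\eta(g)$ for $g\in K$. Taking one $F$ from each $K$-orbit gives an orthogonal basis of $\cH$. Let $\eta_i\colon F_{3i+3}/F_{3i}\to F_{3i}/F_{3i-3}$ be the map induced by $\eta$ modulo $\pi$. As a function of $F_{3i}$ alone, $f_{\eta,F}$ is a combination of the eigenvectors found above with $\xi_1\equiv\eta_i$ modulo $\pi$. It therefore lies in the $\lambda$-eigenspace of $T_i$ if $\eta_i$ is invertible, and is orthogonal to it otherwise. So $\cV$ is spanned by the $f_{\eta,F}$ for which all the $\eta_i$ are invertible.

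A Jordan basis for $\eta$ shows that $G$ is transitive on these pairs $(\eta,F)$. Hence $\cV$ is generated by $f=f_{\eta,F^0}$, where from now on $\eta$ kills $V_1$ and maps each $V_{i+1}$ identically to $V_i$. Let $P_1$ be the group of elements of $P$ which are trivial modulo $\pi$. It centralizes $K$, so $f$ is $P_1$-invariant.

Let $\tilde f$ be the image of $f$ under a $G$-endomorphism of $\cV$. Then $\tilde f$ is $P_1$-invariant, and $\tilde f(gF)=\theta_\eta(g)\tilde f(F)$ for $g\in K$. We show that $\tilde f$ is supported on $KF^0$. This makes it a multiple of $f$, and so proves that $\cV$ is irreducible.

If $\tilde f(F)\neq0$, then modulo $\pi$ we have $F_{3i}\subseteq\ker\eta^i=F^0_{3i}$, so $F=uF^0$ with $u\in U$. Suppose that $u\notin K$, so that $u=1+\pi^jY$ with $1\leq j\leq r-2$ and $Y\not\equiv0$ modulo $\pi$. Let $Z$ be any matrix preserving $F^0$, and let $g=1+\pi^{r-1-j}Z\in P_1$. Then $gu=(1+\pi^{r-1}[Z,Y])ug$, whence
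\[
\tilde f(uF^0)=\tilde f(guF^0)=\psi\big(\pi^{r-2}\tr(Z[Y,\eta])\big)\tilde f(uF^0).
\]
Since $Z$ may be rescaled, $\tr(Z[Y,\eta])\equiv0$ modulo $\pi$ for all such $Z$. Work now modulo $\pi$, and give $\Hom(V_a,V_b)$ the degree $b-a$. We have shown that $[Y,\eta]$ has components of negative degree only. But $Y$ has components of positive degree only, and $\eta$ has degree $-1$, so $[Y,\eta]=0$. Then $Y$ preserves each $\ker\eta^i=F^0_{3i}$, which forces $Y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
It is enough to compare the numbers $h(\Gamma)$ of color-preserving homomorphisms from a planar graph $\Gamma$ which is properly colored by $1$ and $2$. Every planar graph has a \emph{visibility drawing} \cite{TT}: the vertices are disjoint horizontal segments, and each edge is a vertical segment which joins its endpoints and meets no other vertex. Choose $k\geq2$ vertical columns which contain all the edges and meet every vertex.

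We build a word $W$ in the operators $M_i,C_i,D_i$ by going through the vertices from bottom to top. Suppose that the current vertex meets the columns $i,\ldots,j$. In each of these columns $c$, apply $M_c$ if an edge reaches the vertex from below in that column, and apply $C_c$ otherwise. In both cases $\varepsilon_c$ becomes the color of the vertex. Then apply $D_i\cdots D_{j-1}$. After the last vertex apply $C_1\cdots C_k$.

Apply the corresponding word in $\bar M_i,\bar C_i,\bar D_i$ to the constant function $1$. Each vertex introduces one variable per column, and the $\bar D_c$ force these variables to be equal. When an edge is processed, its column still holds the variable of its lower endpoint, so $\bar M_c$ imposes the required incidence. In the end all variables are summed out. By Lemma \ref{lem:model},
\[
W\Phi1=\gamma\,h(\Gamma)\,\Phi1,
\]
where $\gamma>0$ depends only on $W$, $q$ and $r$.

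Let $\Pr$ be the projection onto $\cV$. By Schur's lemma $\Pr W$ acts on $\cV$ as a scalar, and evaluation at $\Phi1$ identifies this scalar. Therefore
\[
\gamma\,h(\Gamma)=\frac{\tr(\Pr W)}{\tr(\Pr)}.
\]
Both operators on the right are universal, so $h(\Gamma)$ is the same for the two rings.
\end{proof}

\section{Rigidity of planes}\label{sec:planes}

\begin{thm}\label{thm:planes}
Let $m\geq3$ and $n=\lfloor(m+1)/2\rfloor$. Put $s=n$ if $q$ is odd, and $s=\lfloor(n+1)/3\rfloor$ if $q$ is even. If every planar graph has as many homomorphisms to $\cY(\cO_m)$ as to $\cY(\cO'_m)$, then $\cO_s\cong\cO'_s$.
\end{thm}

A \emph{magic unitary} is a finite matrix $u=(u_{xx'})$ of orthogonal projections on a nonzero Hilbert space, in which each row and each column sums to $1$. Distinct entries of a row or a column then have product zero. We say that $u$ \emph{respects} a binary relation, defined on both index sets, if $u_{xx'}u_{yy'}=0$ whenever exactly one of the pairs $(x,y)$ and $(x',y')$ satisfies it. A \emph{quantum isomorphism} of graphs is a magic unitary which respects adjacency, or equivalently which satisfies $Au=uA'$ for the adjacency matrices. We use the following result.

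\begin{thm}[Man\v{c}inska--Roberson \cite{MR}]\label{thm:MR}
Two finite graphs admit a quantum isomorphism if and only if they receive the same number of homomorphisms from every planar graph.
\end{thm}

Passing to an irreducible representation of the $C^*$-algebra generated by the entries, we may always assume that $u$ is \emph{irreducible}, so that only scalars commute with all of its entries. Two further observations are standard. First, if $Bu=uB'$ for scalar matrices $B,B'$, then
\begin{equation}\label{eq:orth}
u_{xx'}u_{yy'}=0\quad\text{whenever}\quad B_{xy}\neq B'_{x'y'}.
\end{equation}
To see this, multiply the $(x,y')$ entry of $Bu=uB'$ by $u_{xx'}$ on the left and by $u_{yy'}$ on the right. Second, if $u$ respects an equivalence relation, then it induces a magic unitary on the classes:
\begin{equation}\label{eq:quot}
\bar u_{[x][x']}=\sum_{y'\in[x']}u_{xy'}=\sum_{y\in[x]}u_{yx'}.
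\end{equation}
Indeed, the two sums $X,Y$ satisfy $X(1-Y)=0=(1-X)Y$. They are therefore equal, and so independent of the representatives.

The commutation in the next lemma adapts an argument of Schmidt \cite{Schmidt} for graphs of girth at least five.

\begin{lem}\label{lem:reduce}
Under the hypothesis of Theorem \ref{thm:planes}, there is an irreducible quantum isomorphism $u$ from $\cY(\cO_n)$ to $\cY(\cO'_n)$ such that:
\begin{enumerate}
\item $u_{xx'}=0$ if $x$ and $x'$ have different colors.
\item $u_{xx'}$ commutes with $u_{yy'}$ whenever $x$ and $y$ are incident.
\item For $1\leq j\leq n$, $u$ respects congruence modulo $\pi^j$, and (\ref{eq:quot}) defines a quantum isomorphism from $\cY(\cO_j)$ to $\cY(\cO'_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be an irreducible quantum isomorphism from $\cY(\cO_m)$ to $\cY(\cO'_m)$. By (\ref{eq:orth}) with $B=A^2$, and by Fact \ref{fact}(2), it respects equality of colors and each congruence relation. The entries $w_{xx'}$ with $x,x'$ of equal colors are thus orthogonal to those with $x,x'$ of different colors, and by irreducibility the entries of one kind all vanish. Composing with the duality $V\mapsto V^\perp$ if necessary, we may assume that $w$ preserves colors.

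Every incident pair modulo $\pi^j$ lifts to an incident pair, whereas a non-incident pair has no incident lift. Using the two expressions in (\ref{eq:quot}), we see that the reduction of $w$ modulo $\pi^j$ respects incidence. Let $u$ be the reduction modulo $\pi^n$. It satisfies (1) and (3).

For (2), let $x,y$ be incident in $\cY(\cO_m)$, and let $x',x''$ be vertices of $\cY(\cO'_m)$ with the color of $x$ and with $\nu(x',x'')<n$. Writing brackets for classes modulo $\pi^n$, we have
\[
\sum_{[y']}w_{xx'}u_{[y][y']}w_{xx''}=w_{xx'}w_{xx''}=0.
\]
A term can be nonzero only if $[y']$ contains a common neighbor of $x'$ and $x''$. Since $m-\nu(x',x'')\geq m-n+1\geq n$, only one class does. So every term vanishes. Summing over $x'$ and $x''$ gives $u_{[x][x']}u_{[y][y']}(1-u_{[x][x']})=0$. Thus $u_{[x][x']}u_{[y][y']}$ is self-adjoint, which proves (2). All three properties are retained when we pass to an irreducible representation of $u$.
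\end{proof}

We fix such a $u$, and note that its transpose has the same properties. For tuples we write $u_{\ba\ba'}=u_{a_1a'_1}\cdots u_{a_ka'_k}$.

Let $N(x)$ be the set of neighbors of $x$ in $\cY(\cO_n)$. A point and a line are \emph{opposite} if they are not incident modulo $\pi$. By Lemma \ref{lem:reduce}(3), $u$ respects opposition. For opposite $x,y$, each $a\in N(x)$ is incident with a unique $b\in N(y)$, and the bijection $a\mapsto b$ is called a \emph{perspectivity}. The compositions of perspectivities which lead from a line $\ell$ back to itself form a group $\Pi$ of permutations of $N(\ell)$.

As over a field, $\Pi=PGL_2(\cO_n)$. Indeed, perspectivities are induced by linear isomorphisms. Conversely, let $z_1,z_2,z_3$ be a basis with $\ell=\langle z_1,z_2\rangle$, and let $z=bz_1+az_2$ with $a$ a unit. Project $\ell$ to $\langle z_1,z_3\rangle$ from the point $\langle z_3-z_2\rangle$, and then project back from $\langle z_3-z\rangle$. This gives the map $z_1\mapsto z_1$, $z_2\mapsto z$, and such maps generate $PGL_2(\cO_n)$.

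Fix lines $\ell,\ell'$ with $u_{\ell\ell'}\neq0$, and let $N=N(\ell)$ and $N'=N(\ell')$. By Lemma \ref{lem:reduce}(2),
\[
v_{aa'}=u_{\ell\ell'}u_{aa'}\qquad(a\in N,\ a'\in N')
\]
is a magic unitary on the image of $u_{\ell\ell'}$. Let $\cB$ be the algebra generated by its entries.

\begin{lem}\label{lem:scalar}
If $f$ is a $\Pi'$-invariant function on $(N')^k$, then $\sum_{\ba'}f(\ba')v_{\ba\ba'}$ is a scalar which depends only on the $\Pi$-orbit of $\ba\in N^k$. The same holds with the roles of $N$ and $N'$ exchanged.
\end{lem}

\begin{proof}
Let $x,y$ be opposite, let $x',y'$ be opposite, and let $a\mapsto b$ and $a'\mapsto b'$ under the two perspectivities. Inserting $1=\sum_{b''}u_{bb''}$, and then removing $1=\sum_{a''}u_{aa''}$, we get
\[
u_{xx'}u_{aa'}u_{yy'}=u_{xx'}u_{aa'}u_{bb'}u_{yy'}=u_{xx'}u_{bb'}u_{yy'}.
\]
Using Lemma \ref{lem:reduce}(2) and iterating, we obtain for corresponding tuples
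\begin{equation}\label{eq:transport}
u_{\ba\ba'}\,u_{xx'}u_{yy'}=u_{xx'}u_{yy'}\,u_{\bb\bb'}.
\end{equation}
Perspectivities generate an equivalence relation on the pairs $(x',\ba')$ with $\ba'\in N(x')^k$. Fix a class $O'$, and for $\ba\in N(x)^k$ put
\[
z(x,\ba)=\sum_{(x',\ba')\in O'}u_{\ba\ba'}u_{xx'}.
\]
Let $y$ be opposite to $x$, and multiply on the right by $1=\sum_{y'}u_{yy'}$. Only the $y'$ opposite to $x'$ contribute. Applying (\ref{eq:transport}), and summing over $x'$ for each fixed $(y',\bb')\in O'$, gives $z(x,\ba)=z(y,\bb)$.

Now $z(x,\ba)$ commutes with every entry in row $x$ of $u$. Any two points have a common opposite line, so the opposition graph is connected. Hence $z(x,\ba)$ commutes with every row, and is a scalar. Multiplying $z(\ell,\ba)$ by $u_{\ell\ell'}$ proves the claim when $f$ is the indicator of an orbit, which suffices. The last statement follows by transposing $u$.
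\end{proof}

The next lemma ties the failure of $\cB$ to be commutative to an abelian normal subgroup of $\Pi$. This mechanism is known from monoidal equivalences between representation categories of finite groups \cite{Dav,EG}, and we give a direct proof of the form we need. Let $\Pi$ act on $\CC^N$ by $(gf)(a)=f(g^{-1}a)$. For $a'\in N'$, define a $*$-homomorphism $\rho_{a'}\colon\CC^N\to\cB$ by $\rho_{a'}(f)=\sum_af(a)v_{aa'}$.

\begin{lem}\label{lem:grading}
There is a decomposition $\CC^N=\bigoplus_{g\in\Pi}E_g$ such that:
\begin{enumerate}
\item $1\in E_1$, $E_gE_h\subseteq E_{gh}$, $\overline{E_g}=E_{g^{-1}}$ and $hE_g=E_{hgh^{-1}}$.
\item If $f\in E_g$ and $\tilde f\in\CC^N$, then $\rho_{a'}(f)\rho_{b'}(\tilde f)=\rho_{b'}(g\tilde f)\rho_{a'}(f)$. If $f,\tilde f\neq0$, this product is nonzero for some $a',b'$.
\item Every $f\in E_g$ is supported on the fixed points of $g$.
\item The elements $g$ with $E_g\neq0$ generate an abelian normal subgroup of $\Pi$.
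\end{enumerate}
\end{lem}

\begin{proof}
For every $k$, the matrix $V=(v_{\ba\ba'})$ indexed by $N^k\times(N')^k$ is unitary. By Lemma \ref{lem:scalar} for $2k$-tuples, $V^*DV$ has scalar entries whenever $D$ is a $\Pi$-invariant scalar matrix. Consequently, for any $T\in\cB$ the matrix $VTV^*$, whose entries are
\[
\alpha_{\ba\bb}(T)=\sum_{\ba'}v_{\ba\ba'}Tv_{\bb\ba'}^*,
\]
commutes with every such $D$. Taking for $D$ the diagonal projection onto an orbit, we see that $\alpha_{\ba\bb}(T)=0$ unless $\ba\in\Pi\bb$.

We first grade $\cB$. Let
\[
\cB_g=\{T\in\cB\mid Tv_{aa'}=v_{ga,a'}T\text{ for all }a,a'\},
\]
so that $\cB_g\cB_h\subseteq\cB_{gh}$ and $\cB_g^*=\cB_{g^{-1}}$. Let $\bb$ list all the elements of $N$, and put $T_g=\alpha_{g\bb,\bb}(T)$. Then $\sum_gT_g=\sum_\ba\alpha_{\ba\bb}(T)=T$. For $c\neq ga$ we have
\[
\sum_{a'}v_{ca'}T_gv_{aa'}=\alpha_{(c,g\bb),(a,\bb)}(T)=0.
\]
Multiplying on the left by $v_{ca'}$ shows that each term vanishes. Hence $T_gv_{aa'}=v_{ga,a'}T_gv_{aa'}=v_{ga,a'}T_g$, so $T_g\in\cB_g$. Moreover, if $T\in\cB_h$ then $T_g=(VV^*)_{g\bb,h\bb}\,T=\delta_{gh}T$. Thus $\cB=\bigoplus_g\cB_g$, and the components $T_g$ do not depend on the choice of $\bb$.

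Next, consider
\[
R_g(a,c)=\sum_{a'}(v_{aa'})_g\,v_{ca'}=\sum_{a',\bb'}v_{g\bb,\bb'}\,v_{aa'}\,v_{\bb\bb'}^*\,v_{ca'}.
\]
The primed indices on the right range over a $\Pi'$-invariant set of tuples. By Lemma \ref{lem:scalar}, $R_g$ is a scalar matrix. Using $h\bb$ in place of $\bb$, the same lemma gives $R_{hgh^{-1}}(ha,hc)=R_g(a,c)$. Since $v$ is unitary, $(v_{aa'})_g=\sum_cR_g(a,c)v_{ca'}$, so that $\rho_{a'}(f)_g=\rho_{a'}(fR_g)$. The $\rho_{a'}$ are jointly injective. It follows that $\CC^N$ is the direct sum of the spaces
\[
E_g=\{f\mid\rho_{a'}(f)\in\cB_g\text{ for all }a'\},
\]
with projections $f\mapsto fR_g$. This gives (1).

The identity in (2) is the definition of $\cB_g$. For $k=2$, the products $\rho_{a'}(f)\rho_{b'}(\tilde f)$ are the entries of the row vector $(f\otimes\tilde f)V$, which is nonzero as $V$ is unitary.

For (3), let $f\in E_g$ and $ga\neq a$. We have $f(a)v_{aa'}=\rho_{a'}(f)v_{aa'}=v_{ga,a'}\rho_{a'}(f)$. Multiplying on the left by $v_{aa'}$ and summing over $a'$ gives $f(a)=0$.

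For (4), let $D$ be the matrix which swaps the two coordinates of $N^2$, and let $f\in E_g$ and $\tilde f\in E_h$ be nonzero. Then $(\tilde f\otimes f)V=(f\otimes\tilde f)V\cdot(V^*DV)$, and $V^*DV$ is scalar. The entries of this nonzero vector lie both in $\cB_{hg}$ and in $\cB_{gh}$, so $gh=hg$. Normality follows from (1).
\end{proof}

\begin{prop}\label{prop:trivial}
If $E_g\neq0$, then $g\in PGL_2(\cO_n)$ is trivial modulo $\pi^s$.
\end{prop}

\begin{proof}
We identify $N$ with $\PP^1(\cO_n)$, on which $\Pi$ acts by M\"obius maps.

\emph{The case of even $q$.} Let $\mathcal{A}$ be the abelian normal subgroup in Lemma \ref{lem:grading}(4). As $g$ has a fixed point, after conjugation we may write $g(x)=ax+b$. Its conjugate by $x\mapsto(1+\pi)x$ is $x\mapsto ax+(1+\pi)b$. Hence $\mathcal{A}$ contains $x\mapsto x+\pi b$, and so also its conjugate $h(x)=x/(1+\pi bx)$. Evaluating $gh=hg$ at $0$ gives $b=b/(1+\pi b^2)$, that is, $\pi b^3=0$. The valuation of $b$ is therefore at least $\lceil(n-1)/3\rceil=s$. The same argument for the conjugate $x\mapsto g(x+1)-1$ shows that $\pi^s$ divides $a+b-1$. So $g$ is trivial modulo $\pi^s$.

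\emph{The case of odd $q$.} We must show that $E_1=\CC^N$. Being a $\Pi$-invariant unital subalgebra, $E_1$ consists of the functions which are constant on the classes of a $\Pi$-invariant equivalence relation. Let $j$ be the least value of $\nu$ on equivalent pairs. The group $\Pi$ is transitive on the pairs with $\nu=j$, and if $\nu(x,y)>j$ then $\nu(x,z)=\nu(y,z)=j$ for some $z$. So the relation is congruence modulo $\pi^j$. Suppose that $j<n$.

Let $B$ be the class of $\infty$, so that $\CC^B=\bigoplus_g1_BE_g$. If $f,\tilde f\in1_BE_g$ then $\bar f\tilde f\in E_1$ is constant on $B$. Hence every nonzero space $1_BE_g$ is spanned by a single function $f_g$, which vanishes nowhere on $B$, and we normalize it by $f_g(\infty)=1$. Then $f_gf_h=f_{gh}$, and the elements $g$ that occur form an abelian group $\mathcal{A}_B$ of order $|B|$. By Lemma \ref{lem:grading}(3) this group fixes $B$ pointwise. In particular $B\neq N$, so $j\geq1$ and $|B|=q^{n-j}$ is odd.

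Every $h\in\Pi$ which fixes $\infty$ normalizes $\mathcal{A}_B$ and satisfies $hf_g=f_{hgh^{-1}}$. The involution $\tau(x)=-x$ has just one fixed point in $B$, so its trace on $\CC^B$ is $1$. Computing this trace in the basis $\{f_g\}$, we find that $\tau$ commutes with no nontrivial element of $\mathcal{A}_B$. For $g(x)=ax+b$ in $\mathcal{A}_B$, the element $g\tau g\tau\in\mathcal{A}_B$ does commute with $\tau$, so it is trivial and $a^2=1$. As $g$ has odd order, $a=1$. Thus $\mathcal{A}_B$ is a group of $q^{n-j}$ translations, stable under multiplication by units. The units generate $\cO_n$ additively, so
\[
\mathcal{A}_B=\{x\mapsto x+b\mid b\in\pi^j\cO_n\}.
\]

Let $\tilde g(x)=x/(1+\pi^jx)$, an element of odd order which preserves $B$. For a unit $c$, let $g(x)=x+c\pi^j$ and $h(x)=c/x$. Then $h$ is an involution and $hgh=\tilde g$, so $\tilde f=hf_g$ lies in $E_{\tilde g}$. By Lemma \ref{lem:grading}(4), $\tilde g$ commutes with $g$, and therefore $\tilde gf_g=\beta f_g$ for a scalar $\beta$. Applying $h$ gives $g\tilde f=\beta\tilde f$. Two applications of Lemma \ref{lem:grading}(2) now give
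\[
\rho_{a'}(f_g)\rho_{b'}(\tilde f)=\beta\rho_{b'}(\tilde f)\rho_{a'}(f_g)=\beta^2\rho_{a'}(f_g)\rho_{b'}(\tilde f).
\]
So $\beta^2=1$, and $\beta=1$ since $\tilde g$ has odd order. As $c$ varies the elements $g$ generate $\mathcal{A}_B$, so $\tilde g$ fixes every function on $B$. But $\tilde g$ moves $\infty$, because $j<n$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
Let $\bar u$ be the reduction of $u$ modulo $\pi^s$, and let brackets denote classes modulo $\pi^s$. Any two points $a,b$ of $\cY(\cO_n)$ lie on some line $\ell$. Fix $\ell'$ with $u_{\ell\ell'}\neq0$, and keep the notation above. By Proposition \ref{prop:trivial}, the indicator $f$ of $[a]\cap N$ is fixed by every $g$ with $E_g\neq0$. By Lemma \ref{lem:grading}(2), the element
\[
\rho_{a'}(f)=u_{\ell\ell'}\bar u_{[a][a']}\qquad(a'\in N')
\]
is then central in $\cB$. If a class $[a']$ does not meet $N'$, then $u_{\ell\ell'}\bar u_{[a][a']}=0$. The same applies to $b$, and $u_{\ell\ell'}$ commutes with the rows $[a]$ and $[b]$ of $\bar u$. Summing over $\ell'$, we conclude that any two entries of $\bar u$ indexed by points commute.

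Let $\ell$ now be a line over $\cO_s$, and let $x,y$ be points on it with $\nu(x,y)=0$. Then
\[
\bar u_{\ell\ell'}=(A\bar u)_{x\ell'}(A\bar u)_{y\ell'}=(\bar uA')_{x\ell'}(\bar uA')_{y\ell'}
\]
is a polynomial in entries indexed by points. So the entries of $\bar u$ generate a commutative $C^*$-algebra. A character of this algebra turns $\bar u$ into a color-preserving graph isomorphism $\varphi\colon\cY(\cO_s)\to\cY(\cO'_s)$.

The rest is von Staudt's classical argument (compare \cite[\S3]{LP}). By Fact \ref{fact}(2), $\varphi$ induces an isomorphism of the residue planes. After composing with an element of $GL_3(\cO'_s)$, we may therefore assume that it matches the three coordinate points and the point $\langle(1,1,1)\rangle$ in the two planes. It then preserves the affine plane, its horizontal and vertical lines, and its diagonal. So it acts by $(x,y)\mapsto(\tau(x),\tau(y))$, for a bijection $\tau\colon\cO_s\to\cO'_s$ with $\tau(0)=0$ and $\tau(1)=1$. The line $y=ax+b$ passes through $(0,b)$ and is parallel to the line through $(0,0)$ and $(1,a)$. Its image is thus $y=\tau(a)x+\tau(b)$. Hence $\tau(ax+b)=\tau(a)\tau(x)+\tau(b)$, and $\tau$ is a ring isomorphism.
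\end{proof}

\section{Non-isospectral complexes}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorems \ref{thm:galleries} and \ref{thm:planar}, and then Theorem \ref{thm:planes} with $m=r-1$. Here $n=\lfloor r/2\rfloor$ and $\lfloor(n+1)/3\rfloor=\lfloor(r+2)/6\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Isomorphic fields give isomorphic complexes. Conversely, suppose that all the complexes are isospectral. As $\PP^1_{fr}(\cO_1)$ has $q+1$ vertices, the residue orders agree, and Theorem \ref{thm:main} gives $\cO_s\cong\cO'_s$ for every $s$. The sets of these isomorphisms are finite and nonempty, so their inverse limit is nonempty. Hence $\cO\cong\cO'$.

(2) In the stated range $s\geq2$, and $p$ is zero in $\FF_p[t]/(t^s)$ but not in $\ZZ/p^s$.
\end{proof}

Theorems \ref{thm:planar} and \ref{thm:planes} also have a consequence for the Hecke algebra $\mathrm{End}_{GL_d(\cO_r)}\ell^2(\mathcal{F})$. If $\cO_s\not\cong\cO'_s$, then for some $d$ there is no trace-preserving isomorphism between the two Hecke algebras which matches the idempotents $e_c$. So the uniform description of the Iwahori--Hecke algebra and its trace in terms of $q$ has no analogue over these rings.

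Finally, the restriction to sets of colors can be replaced by weights. Given positive numbers $x=(x_1,x_2,\ldots)$, modify the boundary map by multiplying each term which omits a vertex of color $c$ by $\sqrt{x_c}$. The resulting maps $\partial_{j,x}$ again form a chain complex, and they define the \emph{$x$-weighted Laplacians}.

\begin{cor}\label{cor:weights}
Let $r$ and $s$ be as in Theorem \ref{thm:main}, and fix weights $x_1,x_2,\ldots$ which are algebraically independent over $\mathbb{Q}$. If the $x$-weighted Laplacians of $\PP^{d-1}_{fr}(\cO_r)$ and $\PP^{d-1}_{fr}(\cO'_r)$ have the same spectra for all $d$, then $\cO_s\cong\cO'_s$.
\end{cor}

\begin{proof}
Along a closed walk every color is removed as often as it is added, so the trace of $(\partial_{j,x}^*\partial_{j,x})^N$ is a polynomial in $x$ with integer coefficients. These polynomials take the same value over the two rings at an algebraically independent point, so they are equal. Substituting the indicator of $S$ for $x$, we find that the traces (\ref{eq:trace}) agree for all $d$ and $S$. This is the only use of isospectrality in the proof of Theorem \ref{thm:main}.
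\end{proof}

Our results do not decide whether the bound on $s$ is optimal, and they say nothing about $r\leq3$. They also leave open the case of the entire sphere with equal weights, where the method of Section \ref{sec:galleries} has no labels to work with.

\begin{conjecture}
The spectra of the unweighted Laplacians of the complexes $\PP^{d-1}_{fr}(\cO_r)$, for all $d$ and $r$, determine the local field.
\end{conjecture}

\end{document}
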